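\documentclass[aps,prb,twocolumn,longbibliography,floatfix]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{physics}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newcommand{\ce}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\GZ}{\Gamma_{\mathrm Z}}
\newcommand{\HN}{H_{\mathrm{NH}}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Rigorous approach to the Zeno--Kondo crossover of a dissipative quantum impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Localized two-body loss has been proposed as a way to produce the Kondo effect in a gas of noninteracting fermions. The evidence for the crossover to this regime comes from approximations with uncontrolled errors, and variational simulations [arXiv:2411.13638] give a spin lifetime $\sim\exp(\eta\pi|\ce_d|/\Gamma)$ with $\eta\approx0.61$ instead of the expected $\eta=1$. In this work, we treat the crossover analytically, with error bounds, for a lossy level weakly coupled to infinite leads at zero temperature. Our method combines quantum trajectories with a convergent diagonalization of the leads, one energy shell at a time. We prove that the impurity magnetization follows a single exponential with an explicit rate. This law is uniform in time and holds from any fixed loss rate up to exponentially large ones. At still larger loss rates, the time in which the magnetization falls by a small fixed fraction saturates at $\exp[(1+o(1))\pi|\ce_d|/\Gamma]$. This establishes $\eta=1$ for the onset of relaxation and locates the crossover to exponential accuracy. Both results hold with or without an on-site interaction.
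\end{abstract}

\maketitle

\section{Introduction}

Strong dissipation can act as an interaction. When pairs of particles are removed quickly from a lattice site, the quantum Zeno effect prevents the pairs from forming, and the remaining particles behave as if they repelled each other \cite{Syassen,GarciaRipoll}. Stefanini \emph{et al.}\ \cite{Stefanini} proposed to use this mechanism on a single site between two fermionic reservoirs. At infinite loss rate the site becomes an Anderson impurity with infinite repulsion, whose spin is screened below the Kondo temperature $T_K$ \cite{Hewson}.

The dynamics at a finite loss rate $\gamma$ is much harder to determine, because the Kondo time is exponentially long in the inverse tunneling rate. Reference~\cite{Stefanini} used adiabatic elimination and the noncrossing approximation, and found that residual loss competes with screening. Vanhoecke, Tsuji, and Schir\`o \cite{Vanhoecke} added a Coulomb repulsion and studied the model with the noncrossing approximation and on short chains. Qu \emph{et al.}\ \cite{Qu} followed the whole crossover by combining quantum trajectories with a variational superposition of four Gaussian states. They found that the spin relaxation rate decreases with $\gamma$ and levels off at a value proportional to $\exp(-\eta\pi|\ce_d|/\Gamma)$, where $\ce_d$ is the level energy and $\Gamma$ the tunneling rate. Their fit gave $\eta\approx0.61$, whereas scaling theory \cite{Anderson,Haldane} predicts $\eta=1$. None of these approximations comes with an error bound.

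Proofs are scarce even without loss. The relaxation of a Kondo spin has been studied with the numerical renormalization group \cite{Anders}, flow equations \cite{Lobaskin}, and the real-time renormalization group \cite{Pletyukhov}, while a rigorous flow has been constructed for a hierarchical model \cite{Benfatto}. Recent algorithms compute equilibrium \cite{Arunachalam,Jiang} and real-time \cite{Thoenniss,Trowbridge} properties of impurity models with guaranteed accuracy, but they do not say how the answers depend on the parameters.

In this article, we determine the spin relaxation of the lossy impurity in the limit of weak tunneling, with infinite leads and without any ansatz. Let $J$ be the hopping in the leads and
\begin{equation}\label{eq:g}
 g=\frac{\Gamma}{\pi|\ce_d|},
\end{equation}
so that $T_K\sim Je^{-1/g}$. We fix an arbitrary $\gamma_0>0$ and allow all $\gamma_0\le\gamma\le\infty$. Our first result concerns the magnetization $m(t)$ of an initially polarized impurity. For every $\delta\in(0,1)$ and all sufficiently small $g$,
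\begin{equation}\label{eq:zeno}
\begin{gathered}
 \big|m(t)-e^{-\GZ t}\big|\le Cg^{1/10}\\
 \text{whenever}\quad \min\{Jt,\gamma/J\}\le e^{(1-\delta)/g},
\end{gathered}
\end{equation}
with the explicit rate $\GZ(\gamma)$ of Eq.~\eqref{eq:rate}. Our second result concerns the first time $t_\theta$ at which $m(t)=1-\theta$. There is a $\theta_*>0$ such that, for every fixed $\theta\in(0,\theta_*)$,
\begin{equation}\label{eq:cross}
 g\ln(Jt_\theta)=\min\{g\ln(\gamma/J),\,1\}+o(1)
\end{equation}
as $g\to0$, uniformly in $\gamma$. The first branch is the Zeno regime. The second is the Kondo plateau, and its height gives $\eta=1$. We are not aware of an earlier proof of these statements, even for $\gamma=\infty$.

Section~\ref{sec:model} defines the model. Section~\ref{sec:method} introduces our two tools, a reduction of the master equation to the infinite-loss dynamics and a renormalization scheme with bounded remainders. In Sec.~\ref{sec:results} we derive Eqs.~\eqref{eq:zeno} and \eqref{eq:cross} and compare them with previous calculations. Section~\ref{sec:conclusions} discusses what remains open. The technical estimates are proved in the appendices.

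\section{Impurity model}\label{sec:model}

A spinful level is attached with amplitude $V$ to the ends of two semi-infinite, half-filled chains. Only the even combination of the chains couples to the level. In its energy basis, with $J=1$ from now on,
\begin{subequations}\label{eq:H}
\begin{align}
 H&=H_B+\ce_d(n_\up+n_\dn)+Un_\up n_\dn+H_T,\\
 H_B&=\sum_\sigma\int_{-2}^{2}\!d\omega\,\omega:\!c^\dagger_\sigma(\omega)c_\sigma(\omega)\!:,\\
 H_T&=\lambda\sum_\sigma\big(d^\dagger_\sigma c_\sigma+c^\dagger_\sigma d_\sigma\big).
\end{align}
\end{subequations}
Here $n_\sigma=d^\dagger_\sigma d_\sigma$, $\lambda=\sqrt2V$, and $c_\sigma=\int d\omega\sqrt{\varrho(\omega)}\,c_\sigma(\omega)$ with $\varrho(\omega)=\pi^{-1}\sqrt{1-\omega^2/4}$. The tunneling rate is $\Gamma(\omega)=2\pi\lambda^2\varrho(\omega)$, and $\Gamma\equiv\Gamma(0)=4V^2$. We work in the Fock space of particles and holes above the Fermi sea. There $H_B\ge0$, and all other terms are bounded.

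The density matrix obeys
\begin{equation}\label{eq:lindblad}
 \dot\rho=\cL\rho=-i[H,\rho]+\gamma\Big(L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}\Big),
\end{equation}
with $L=d_\dn d_\up$. Both $H$ and $L$ commute with the total spin. The case $U=0$ is the model of Ref.~\cite{Qu}, and $U>0$ is that of Ref.~\cite{Vanhoecke}. We use the same quench as these works. The initial state is $\ket{\psi_0}=d^\dagger_\up\ket\Omega$, where $\ket\Omega$ is the empty level times the Fermi sea, and
\begin{equation}
 m(t)=\Tr[\sigma^z_d\,\rho(t)],\qquad \sigma_d^z=n_\up-n_\dn .
\end{equation}

Let $\Pi_k$ project on the states with $k$ fermions on the level. At infinite loss rate the dynamics is generated by $H_\infty=(1-\Pi_2)H(1-\Pi_2)$, in which $d_\sigma$ is replaced by $X_\sigma=d_\sigma(1-n_{\bar\sigma})$. We write
\begin{equation}
 \ket{\chi(t)}=e^{-iH_\infty t}\ket{\psi_0},\quad m_\infty(t)=\expval{\sigma^z_d}{\chi(t)},
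\end{equation}
and set $m=m_\infty$ for $\gamma=\infty$.

Throughout, we fix $-2<\ce_d<0$, a real $U$, and $\gamma_0>0$, and take $g\propto\lambda^2$ small. The symbol $O(x)$ stands for a number, vector, or operator of norm at most $Cx$. Constants such as $C$ and $\theta_*$ may depend on $\ce_d$, $U$, and $\gamma_0$. They never depend on $g$, on $t$, on $\gamma\ge\gamma_0$, or on the step of the renormalization.

\section{Method}\label{sec:method}

In this section, we first express $m(t)$ at finite $\gamma$ through $m_\infty(t)$, with an error that does not grow in time. We then diagonalize $H_\infty$ down to energies of the order of $T_K$.

\subsection{Quantum trajectories at weak tunneling}

Before its first jump, a trajectory \cite{Dalibard} is described by the unnormalized state $\ket{\psi(t)}=e^{-i\HN t}\ket{\psi_0}$, with $\HN=H-i\gamma\Pi_2/2$. Sorting the trajectories by the time of that jump gives the exact identity
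\begin{equation}\label{eq:firstjump}
 \rho(t)=\dyad{\psi(t)}+\gamma\!\int_0^t\!ds\,e^{\cL(t-s)}\big[L\dyad{\psi(s)}L^\dagger\big].
\end{equation}

Two facts make this formula tractable. The first is that a wave packet in the leads passes the impurity in a time of order one, during which tunneling has only a small effect. The leads therefore look like a Fermi sea near the impurity at all times, whatever correlations have formed at long distances. The doubly occupied state can then be eliminated. It leaves behind the complex energy shift
\begin{equation}\label{eq:Sigma}
 \Sigma=\lambda^2\int_{-2}^0\frac{\varrho(\omega)\,d\omega}{\omega-\ce_d-U+i\gamma/2},
\end{equation}
whose imaginary part defines
\begin{equation}\label{eq:rate}
 \GZ=-2\Im\Sigma=\int_{-2}^0\frac{d\omega}{2\pi}\,\frac{\gamma\,\Gamma(\omega)}{(\omega-\ce_d-U)^2+\gamma^2/4}.
\end{equation}
This overlap of a Lorentzian with the bath spectrum is the familiar golden-rule form of a Zeno rate \cite{Kofman}. For $\gamma\ge\gamma_0$, both $\GZ$ and $|\Sigma|$ lie between constant multiples of $\lambda^2/\gamma$. In Appendix~\ref{app:before} we prove that, for all $t\ge0$,
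\begin{equation}\label{eq:nojump}
 \ket{\psi(t)}=e^{-i\Sigma t}\ket{\chi(t)}+O(\zeta),
\end{equation}
where $\zeta=\lambda^{1/4}\ln^{1/2}(1/\lambda)$.

The second fact is that the jump removes a singlet. If the impurity is still polarized when the jump occurs, its spin is handed to a hole that leaves through the leads. The state that stays behind is rotationally invariant and never acquires a magnetization. Appendix~\ref{app:after} turns this argument into the bound
\begin{multline}\label{eq:master}
 \big|m(t)-e^{-\GZ t}m_\infty(t)\big|\\
 \le C_1\!\int_0^t\!ds\,\GZ e^{-\GZ s}\sqrt{1-m_\infty(s)}+O(g^{1/10}),
\end{multline}
which also holds for all $t\ge0$. It remains to control $m_\infty$ for exponentially long times.

\subsection{Diagonalization by energy shells}\label{sec:shells}

Our scheme follows the iterative perturbation theory of Pizzo \cite{Pizzo}. Bach \emph{et al.}\ \cite{Bach} applied it to the infrared-critical spin-boson model, where a symmetry removes the most singular term. Charge conservation plays that role here. The additional task is to follow a coupling that grows under the iteration, and to obtain its growth rate with the exact coefficient.

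Dropping a constant, we write
\begin{equation}
 H_\infty=H_B+|\ce_d|\Pi_0+\sum_\sigma\!\int\! d\omega\,w(\omega)\big[Y^\dagger_\sigma c_\sigma(\omega)+\mathrm{H.c.}\big],
\end{equation}
with $Y_\sigma=\sqrt{\Gamma/2\pi}\,X_\sigma$ and $w(\omega)=(1-\omega^2/4)^{1/4}\le1$. The symbols $Y$ and $Y_a$ denote any of the four operators $Y_\sigma,Y^\dagger_\sigma$. Let $H_n$ be the part of $H_\infty$ that involves only the level and the modes with $|\omega|>\Lambda_n$. The cutoffs start at $\Lambda_0=|\ce_d|$ and decrease as specified below.

We will show by induction that the following holds.

(i) The ground space of $H_n$ is a spin-$1/2$ doublet with the charge of $\ket{\psi_0}$, and the gap above it is at least $\Lambda_n/2$.

Let $E_n$ be the ground-state energy and $K=H_n-E_n$. Let $\Psi=(\ket{\Psi_\up},\ket{\Psi_\dn})$ be the isometry from $\mathbb C^2$ onto the doublet, $P$ the projector on the doublet, $Q=1-P$, and $R=QK^{-1}$. We define the $2\times2$ matrices
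\begin{equation}\label{eq:AB}
 A_{\sigma\sigma'}=\Psi^\dagger Y_\sigma RY^\dagger_{\sigma'}\Psi,\quad
 B_{\sigma\sigma'}=\Psi^\dagger Y^\dagger_\sigma RY_{\sigma'}\Psi .
\end{equation}
Spin symmetry implies
\begin{subequations}\label{eq:couplings}
\begin{align}
 T_{\sigma\sigma'}\equiv A_{\sigma\sigma'}-B_{\sigma'\sigma}&=u_n\delta_{\sigma\sigma'}-\frac{j_n}{2}\,\vec\tau_{\sigma\sigma'}\!\cdot\vec S,\\
 \sum_\sigma(A_{\sigma\sigma}+B_{\sigma\sigma})&=\kappa_n,
\end{align}
\end{subequations}
where $\vec\tau$ are the Pauli matrices, $\vec S$ is the spin of the doublet, and $u_n,j_n,\kappa_n$ are real numbers. The number $j_n$ is the running exchange coupling, and $u_n$ describes potential scattering. Positivity gives $\norm*{R^{1/2}YP}^2\le\kappa_n$. All transitions between excited states are controlled by a single further number,
\begin{equation}
 b_n=\Lambda_n^{1/2}\max_Y\norm*{R^{1/2}YR^{1/2}} .
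\end{equation}
The second part of the induction hypothesis is as follows.

(ii) $j_n>0$, $|u_n|\le j_n$, $\kappa_n\le10j_n$, and $b_n\le80\sqrt{j_n}$.

At $n=0$, the uncoupled Hamiltonian has gap $\Lambda_0$ and the coupling is $O(\lambda)$ in norm. Ordinary perturbation theory gives (i), together with $A=O(\lambda g)$ and $B_{\sigma\sigma'}=(g/2)\dyad{\sigma}{\sigma'}+O(\lambda g)$. Hence
\begin{equation}\label{eq:initial}
 (j_0,u_0,\kappa_0)=(g,-g/4,g/2)+O(\lambda g).
\end{equation}
Also $b_0^2\le2g$, because $R\le2/\Lambda_0$. Thus (ii) holds as well.

We next record the consequences of (i) and (ii) for the coupling to the lower modes. When working at a fixed step, we measure energies in units of $\Lambda_n$ and omit the index $n$. For any set $\mathcal S\subset(-1,1)$, that coupling is
\begin{equation}
 W=\sum_\sigma\big(Y^\dagger_\sigma\phi_\sigma+\phi^\dagger_\sigma Y_\sigma\big),\quad
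 \phi_\sigma=\!\int_{\mathcal S}\!d\omega\,w\,c_\sigma(\omega).
\end{equation}
The operators $\phi_\sigma$ have norm at most $\sqrt2$ and commute with $P$ and $R$. Since $Y$ changes the charge, $PYP=PWP=0$. Therefore
\begin{equation}\label{eq:Wbound}
 \norm*{R^{1/2}OP}+\norm*{R^{1/2}OR^{1/2}}=O(j^{1/2}),\quad O=Y,W.
\end{equation}
We choose the ratio of successive cutoffs to be
\begin{equation}
 q_n=\Lambda_{n+1}/\Lambda_n=j_n^{1/4},\qquad l_n=\ln(1/q_n),
\end{equation}
and introduce $G=P/q+R$. Because the block $PYP$ vanishes,
\begin{subequations}\label{eq:Gbound}
\begin{align}
 \norm*{G^{1/2}YG^{1/2}}&\le2\sqrt{\kappa/q}+b\le\beta,\\
 \norm*{G^{1/2}WG^{1/2}}&\le\beta,
\end{align}
\end{subequations}
with $\beta=Cj^{3/8}$. This is the small parameter of all the expansions below.

Appendix~\ref{app:step} carries out one step. It shows that there is a numerical constant $j_*>0$ with the following property. If (i) and (ii) hold at step $n$ and $j_n\le j_*$, then (i) holds at step $n+1$, and
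\begin{subequations}\label{eq:flow}
\begin{align}
 j_{n+1}&=j_n+l_nj_n^2+O(j_n^2),\\
 u_{n+1}&=u_n+O(j_n^2),\\
 \kappa_{n+1}&=\kappa_n+l_n\big(4u_n^2+\tfrac34j_n^2\big)+O(j_n^2),\\
 b_{n+1}&\le12\sqrt{\kappa_n}+6\sqrt{q_n}\,b_n .\label{eq:bflow}
\end{align}
\end{subequations}
The remainders contain no factor $l_n$. We take $j_*$ small enough for all the estimates in this paper, so that $l_n$ is large. The increments then satisfy $\frac34l_nj_n^2\le\Delta j\le j_n$, $|\Delta u|\le\Delta j$, and $\Delta\kappa\le5l_nj_n^2\le10\Delta j$. Moreover, $b_{n+1}\le40\sqrt{j_n}+b_n/2$. This proves (ii) at step $n+1$ and closes the induction.

We stop at the first index $N$ with $j_N\ge j_*/2$, so that $j_N\le j_*$. Each step lowers $1/j_n$ by $l_n+O(1)$. This amount is at least $1$, and it is at least $\frac1{16}\ln(1/g)$ while $j_n\le\sqrt g$. Hence $N=O(1/[g\ln(1/g)])$. Summing the decrements and returning to the units $J=1$, we obtain, for all $n\le N$,
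\begin{equation}\label{eq:solution}
 \frac1{j_n}=\frac1g-\ln\frac1{\Lambda_n}+O\Big(\frac1{g\ln(1/g)}\Big).
\end{equation}
This is Anderson's scaling law \cite{Anderson}, obtained here for the lattice model with a bound on everything that is usually discarded.

\section{Results: from the Zeno to the Kondo regime}\label{sec:results}

We now apply these tools to the quench. We bound the spin lifetime at $\gamma=\infty$ from both sides, and then transfer the bounds to finite $\gamma$ with Eq.~\eqref{eq:master}.

\subsection{Spin lifetime at infinite loss rate}

Fix $n\le N$ and use units $\Lambda_n=1$. The full Hamiltonian is
\begin{equation}
 H_\infty-E_n=K+H_<+W,
\end{equation}
where $H_<\ge0$ is the kinetic energy of the modes with $|\omega|<1$ and $W$ is the coupling to all of them. We regard $\ket{\Psi_\sigma}$ as a state in which these modes are unexcited.

We first show that $\ket{\Psi_\up}$ is close to the initial state. Commuting a mode operator through $H_n$ gives the pull-through formulas \cite{Frohlich}
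\begin{equation}
\begin{aligned}
 (K+\omega)\,c_\sigma(\omega)\ket{\Psi_\up}&=-wY_\sigma\ket{\Psi_\up},&&\omega>1,\\
 (K+|\omega|)\,c^\dagger_\sigma(\omega)\ket{\Psi_\up}&=wY^\dagger_\sigma\ket{\Psi_\up},&&\omega<-1.
\end{aligned}
\end{equation}
Since $\int_0^\infty d\omega\,(x+\omega)^{-2}=1/x$, the mean number of particles and holes in $\ket{\Psi_\up}$ is at most $\kappa$. The only state with no particles or holes that has the same charge and spin is $\ket{\psi_0}$. With a suitable phase of $\Psi$, spin symmetry therefore gives
\begin{equation}\label{eq:overlap}
 \ket{\Psi_\sigma}=d^\dagger_\sigma\ket\Omega+O(j^{1/2}).
\end{equation}

Next we show that $\ket{\Psi_\up}$ is almost stationary. For a normalized vector $\varphi$, let $x=\norm*{K^{1/2}\varphi}$. Equation~\eqref{eq:Wbound} and $PWP=0$ give
\begin{equation}
 \expval{K+W}{\varphi}\ge x^2-Cj^{1/2}(x+x^2)\ge-C'j .
\end{equation}
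The bottom $E_*$ of the spectrum of $H_\infty$ is thus at least $E_n-C'j$, while the mean energy of $\ket{\Psi_\up}$ is exactly $E_n$. Using $|e^{-iy}-1|^2\le2y$ for $y\ge0$, we find
\begin{equation}
 \norm*{\big(e^{-i(H_\infty-E_*)t}-1\big)\Psi_\up}^2\le2C'jt .
\end{equation}
Together with Eq.~\eqref{eq:overlap}, this yields $\ket{\chi(t)}=e^{-iE_*t}\ket{\psi_0}+O(j^{1/2})$ for $t\le1$. The operator $1-\sigma^z_d$ is positive and annihilates $\ket{\psi_0}$. In the original units we conclude that
\begin{equation}\label{eq:persist}
 1-m_\infty(t)\le Cj_n\qquad\text{for all } t\le1/\Lambda_n .
\end{equation}

For the opposite bound, we compute the amplitude of a spin flip accompanied by one soft particle-hole pair. Again in units $\Lambda_n=1$, consider the normalized state
\begin{equation}
 \ket\Phi=\frac1q\int_0^q\!d\omega\!\int_0^q\!d\omega'\,c^\dagger_\up(\omega)c_\dn(-\omega')\,d^\dagger_\dn\ket\Omega
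\end{equation}
and the quantity
\begin{equation}\label{eq:laplace}
\begin{aligned}
 \mathcal F&=q\mel{\Phi}{(H_\infty-E_n-iq)^{-1}}{\psi_0}\\
 &=i\int_0^\infty\!dt\,q\,e^{-qt+iE_nt}\braket{\Phi}{\chi(t)} .
\end{aligned}
\end{equation}
We expand the resolvent in $W$ around $G_0=(K+H_<-iq)^{-1}$. Since $|G_0|\le G\le1/q$, Eq.~\eqref{eq:Gbound} bounds the term of order $k$ in $\mathcal F$ by $\beta^k$. The orders $k=0,1$ vanish, because $\ket\Phi$ contains two soft excitations. In the term $k=2$ we may replace $d^\dagger_\sigma\ket\Omega$ by $\ket{\Psi_\sigma}$ at a cost $O(j^{1/2}\beta^2)$.

The pair can be created in two orders. They contribute $A_{\up\dn}$ and $-B_{\dn\up}$, except that the intermediate energy is shifted by $O(q)$. The resolvent identity bounds the effect of this shift by $O(jq)$. Since $\mel{\dn}{T_{\up\dn}}{\up}=-j/2$,
\begin{multline}
 \mathcal F=\frac iq\int_0^q\!d\omega\!\int_0^q\!d\omega'\,\frac{w(\omega)w(\omega')}{\omega+\omega'-iq}\Big[-\frac j2+O(jq)\Big]\\
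 +O(j^{9/8}).
\end{multline}
The fraction in the integrand has modulus at most $1/q$ and imaginary part at least $1/(10q)$. Hence $|\mathcal F|\ge j/20-O(j^{9/8})\ge j/40$.

Times beyond $q^{-1}\ln(80/j)$ contribute at most $j/80$ to Eq.~\eqref{eq:laplace}, so $|\braket{\Phi}{\chi(t)}|\ge j/80$ at some earlier time. The impurity spin points down in $\ket\Phi$, which implies $1-m_\infty\ge2|\braket{\Phi}{\chi}|^2$. In the original units,
\begin{equation}\label{eq:onset}
 1-m_\infty(t)\ge\frac{j_n^2}{3200}\quad\text{for some } t\le\frac{\ln(80/j_n)}{q_n\Lambda_n}.
\end{equation}

In summary, the polarization lost by the time $1/\Lambda_n$ is at most of order $j_n$, and a loss of order $j_n^2$ occurs soon afterwards. The real-time dynamics thus follows the flow \eqref{eq:solution}.

\subsection{Spin relaxation in the Zeno regime}

We now prove Eq.~\eqref{eq:zeno}. Fix $\delta\in(0,1)$ and write $t^{(\delta)}=e^{(1-\delta)/g}$. Let $n$ be the first step with $j_n\ge2g/\delta$, so that $j_n\le4g/\delta$. For small $g$, Eq.~\eqref{eq:solution} gives $1/\Lambda_n\ge t^{(\delta)}$. Equation~\eqref{eq:persist} then yields
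\begin{equation}\label{eq:frozen}
 1-m_\infty(t)\le Cg/\delta\qquad\text{for } t\le t^{(\delta)} .
\end{equation}
Inserting this into Eq.~\eqref{eq:master} proves Eq.~\eqref{eq:zeno} for $t\le t^{(\delta)}$ and every $\gamma\ge\gamma_0$.

Suppose instead that $\gamma\le t^{(\delta)}$, with $t$ arbitrary. Then $\GZ t^{(\delta/2)}\ge C^{-1}ge^{\delta/(2g)}$, so $e^{-\GZ t^{(\delta/2)}}$ is smaller than any power of $g$. Times beyond $t^{(\delta/2)}$ are therefore negligible in Eq.~\eqref{eq:master}. For earlier times we use Eq.~\eqref{eq:frozen} with $\delta/2$ in place of $\delta$. This completes the proof.

In this regime the spin is frozen until the first loss event and is forgotten afterwards. The golden-rule rate \eqref{eq:rate} remains asymptotically exact over exponentially long times, even though the running exchange grows by a factor of order $1/\delta$.

\subsection{Crossover and Kondo exponent}

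We turn to Eq.~\eqref{eq:cross}. With the constant $C_1$ of Eq.~\eqref{eq:master}, define
\begin{equation}
 \theta_*=\min\Big\{\frac{j_*^2}{12800},\ \frac1{4C_1^2},\ \frac12\Big\},
\end{equation}
and let $t_*$ be the first time at which $m_\infty=1-\theta_*$. Equations~\eqref{eq:onset} and \eqref{eq:solution}, taken at $n=N$, give
\begin{equation}
 g\ln t_*\le1+o(1).
\end{equation}
Before $t_*$, the square root in Eq.~\eqref{eq:master} is at most $1/(2C_1)$. With $p=e^{-\GZ t_*}$ we obtain
\begin{equation}
\begin{aligned}
 m(t_*)&\le p(1-\theta_*)+\tfrac12(1-p)+O(g^{1/10})\\
 &\le1-\theta_*+O(g^{1/10}).
\end{aligned}
\end{equation}
Hence $t_\theta\le t_*$ for every fixed $\theta<\theta_*$ and small $g$, whatever the loss rate. No amount of dissipation protects the spin beyond the Kondo time.

Now fix $\delta$ and distinguish two cases. If $\gamma\le t^{(\delta)}$, Eq.~\eqref{eq:zeno} holds at all times and gives
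\begin{equation}
 t_\theta=\frac{-\ln(1-\theta)+o(1)}{\GZ}.
\end{equation}
Since $\GZ$ is of order $g/\gamma$, this means $g\ln t_\theta=g\ln\gamma+o(1)$. If $\gamma>t^{(\delta)}$, then $\GZ t^{(\delta)}=O(g)$, and Eq.~\eqref{eq:zeno} shows that $t_\theta>t^{(\delta)}$. In this case both $g\ln t_\theta$ and $\min\{g\ln\gamma,1\}$ lie between $1-\delta$ and $1+o(1)$. As $\delta$ is arbitrary, Eq.~\eqref{eq:cross} follows.

In particular, for all $\gamma\ge e^{1/g}$,
\begin{equation}\label{eq:eta}
 t_\theta=\exp\Big[\big(1+o(1)\big)\frac{\pi|\ce_d|}{\Gamma}\Big].
\end{equation}
The exponent is that of the Anderson model with infinite repulsion, for any value of the bare interaction $U$.

\subsection{Comparison with previous calculations}

At large $\gamma$, Eq.~\eqref{eq:rate} reduces to $\GZ\simeq\Gamma J/\gamma$, where we have restored $J$. This has the form of the residual loss rate in Ref.~\cite{Stefanini}, which placed the crossover where that rate equals $T_K$. Equation~\eqref{eq:cross} proves this criterion to exponential accuracy. It also shows that at any fixed $\gamma$, however large, a sufficiently weakly coupled impurity relaxes through loss and not through screening.

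For $U>|\ce_d|$, the center of the Lorentzian in Eq.~\eqref{eq:rate} lies above the Fermi level. The function $\GZ(\gamma)$ then tends to zero at both small and large $\gamma$ and has a maximum in between. This agrees with the nonmonotonic rate found in Ref.~\cite{Vanhoecke}.

Qu \emph{et al.}\ \cite{Qu} obtained $\eta\approx0.61$ at $\Gamma=0.6J$ and attributed the deviation from $1$ to higher orders in $\Gamma/\ce_d$. Equation~\eqref{eq:eta} includes all orders and shows that they do not change the limiting exponent of the onset time. There is no contradiction, because their number is a fit of the late-time decay at finite coupling. However, any approximation that captures the initial fall of $m(t)$ must approach $\eta=1$ as $\Gamma\to0$ at fixed $\ce_d$. This provides a test for variational methods in a regime that exact diagonalization cannot reach.

\section{Conclusions and outlook}\label{sec:conclusions}

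We have determined the crossover from Zeno to Kondo spin relaxation for a weakly coupled impurity with two-body loss. The master equation was reduced to the infinite-loss dynamics with errors uniform in time, and that dynamics was controlled by a convergent flow of four numbers. The magnetization decays as $e^{-\GZ t}$ until, to exponential accuracy, the Zeno time reaches the Kondo time. Beyond that point the onset of relaxation saturates with the exponent $\eta=1$.

The analysis has definite limits. It is asymptotic in $g$, and we have not optimized the constants, so it does not replace simulations at moderate coupling. The lower cutoff $\gamma_0$ is arbitrary but fixed, which excludes the weak-loss window $\gamma\lesssim\Gamma$. On the Kondo plateau we establish when the magnetization begins to fall, but not its later decay to zero, which requires following the flow to strong coupling. We have not treated the conductance.

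The shell construction relies only on a ground multiplet of definite charge and on spin symmetry. It is therefore a natural starting point for the higher-spin and multichannel setups proposed in Refs.~\cite{Stefanini,Qu}.

\appendix

\section{State before the first jump}\label{app:before}

In this appendix, we prove Eq.~\eqref{eq:nojump}. For a function $f$ on the band, let
\begin{equation}
 c_\sigma(f)=\int d\omega\sqrt{\varrho}\,f\,c_\sigma(\omega),\qquad f_t=e^{i\omega t}f .
\end{equation}
We use Cook's method \cite{Cook}. The $s$ derivative of $e^{-i\HN(t-s)}c_\sigma(f_s)e^{-i\HN s}$ involves only the commutator $[H_T,c_\sigma(f_s)]=-\lambda d_\sigma\int d\omega\,\varrho f_s$. The propagators are contractions, so
\begin{equation}\label{eq:cook}
\begin{gathered}
 \norm*{e^{-i\HN t}c_\sigma(f)-c_\sigma(f_t)e^{-i\HN t}}\le\lambda\norm{f}_*,\\
 \norm{f}_*\equiv\int_{-\infty}^\infty ds\,\Big|\int d\omega\,\varrho f e^{i\omega s}\Big| .
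\end{gathered}
\end{equation}
The same bound holds for $c_\sigma(f)^\dagger$, and with $H_\infty$ in place of $\HN$. Note that $\norm{f_t}_*=\norm{f}_*$.

Call $f$ regular if $f$ and $f'$ are $O(1)$ on the band. Let $f^\pm$ be its restriction to $\pm\omega>0$, and put $\tilde f^\pm=f^\pm\min\{1,|\omega|/\lambda\}$. Then $c_\sigma(f^\pm-\tilde f^\pm)=O(\lambda^{1/2})$. The H\"older and Hausdorff--Young inequalities give
\begin{equation}
 \norm{f}_*\le C\big(\norm{\varrho f}_{L^{3/2}}+\norm{(\varrho f)'}_{L^{3/2}}\big).
\end{equation}
Since $\varrho$ vanishes at the band edges and $\varrho'\in L^{3/2}$, we have $\norm*{\tilde f^\pm}_*=O(\lambda^{-1/3})$. The initial state is annihilated by $c_\sigma(\tilde f^+_{-t})$ and by $c_\sigma(\tilde f^-_{-t})^\dagger$. Equation~\eqref{eq:cook} therefore implies
\begin{equation}\label{eq:sea}
 c_\sigma(f^+)\ket\varphi=O(\lambda^{1/2}),\quad c_\sigma(f^-)^\dagger\ket\varphi=O(\lambda^{1/2}),
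\end{equation}
for $\varphi=\psi(t)$ or $\chi(t)$, at all times.

Let $h$ and $f$ be regular, and let $\mathcal O=O(1)$ be an operator on the level with even fermion parity. Splitting $h$ and $f$ into their two parts and normal ordering gives
\begin{multline}\label{eq:contract}
 \mel{\varphi'}{c_{\sigma'}(h)^\dagger c_\sigma(f)\,\mathcal O}{\varphi}\\
 =\delta_{\sigma\sigma'}\mel{\varphi'}{\mathcal O}{\varphi}\int_{-2}^0\!d\omega\,\varrho\,h^*f+O(\lambda^{1/2}),
\end{multline}
where each of $\varphi,\varphi'$ is $\psi(t)$ or $\chi(t)$.

We next eliminate the doubly occupied state. Integrating its Schr\"odinger equation gives
\begin{multline}
 \Pi_2\ket{\psi(t)}=-i\lambda\sum_\sigma\int_0^t\!ds\,e^{-i(\ce_d+U)s-\gamma s/2}\\
 \times\Pi_2d^\dagger_\sigma c_\sigma(e^{i\omega s})\,e^{-i(H_B+\ce_d)s}\Pi_1\ket{\psi(t-s)} .
\end{multline}
The equation for $\Pi_1\ket\psi$ shows that $e^{-i(H_B+\ce_d)s}\Pi_1\ket{\psi(t-s)}=\Pi_1\ket{\psi(t)}+O(\lambda s)$. Extending the integral to infinity, we obtain
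\begin{equation}\label{eq:doublon}
 \Pi_2\ket{\psi(t)}=\frac\lambda\gamma\Big[\sum_\sigma\Pi_2d^\dagger_\sigma c_\sigma(f)\ket{\psi(t)}+O(\lambda+e^{-\gamma t/2})\Big].
\end{equation}
Here and in Appendix~\ref{app:after},
\begin{equation}
 f(\omega)=\frac{\gamma}{\omega-\ce_d-U+i\gamma/2}.
\end{equation}
This function is regular uniformly in $\gamma\ge\gamma_0$, since $|f|\le2$ and $|f'|\le4/\gamma$.

Consider now $a(t)=\braket{\chi(t)}{\psi(t)}$ and $\nu(t)=\norm{\psi(t)}^2$. They obey the exact equations $\dot a=-i\mel{\chi}{H_T\Pi_2}{\psi}$ and $\dot\nu=-\gamma\norm{\Pi_2\psi}^2$. We insert Eq.~\eqref{eq:doublon} and use Eq.~\eqref{eq:contract} together with $\sum_\sigma d_\sigma\Pi_2d^\dagger_\sigma=\Pi_1$. The result is
\begin{subequations}
\begin{align}
 \dot a&=-i\Sigma\mel{\chi}{\Pi_1}{\psi}+\GZ\,O(\lambda^{1/2}+e^{-\gamma t/2}),\\
 \dot\nu&=-\GZ\norm{\Pi_1\psi}^2+\GZ\,O(\lambda^{1/2}+e^{-\gamma t/2}).
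\end{align}
\end{subequations}
Energy conservation under $H_\infty$ and $H_B\ge0$ give $|\ce_d|\norm{\Pi_0\chi}^2\le\norm{H_T}=O(\lambda)$. Hence $\mel{\chi}{\Pi_1}{\psi}=a+O(\lambda^{1/2})$. The first equation is damped at the rate $\GZ/2$, and $\GZ/\gamma=O(\lambda^2)$, so
\begin{equation}
 a(t)=e^{-i\Sigma t}+O(\lambda^{1/2})
\end{equation}
for all $t$. It follows that $\norm{\Pi_1\psi}^2\ge e^{-\GZ t}-C\lambda^{1/2}$. The second equation then gives $\nu(t)\le e^{-\GZ t}+C\lambda^{1/2}(1+\GZ t)$. Combining the two estimates,
\begin{equation}
 \norm*{\psi(t)-e^{-i\Sigma t}\chi(t)}^2\le C\lambda^{1/2}(1+\GZ t).
\end{equation}
This proves Eq.~\eqref{eq:nojump} up to the time $t_c=\GZ^{-1}\ln(1/\lambda)$. At later times both $\ket{\psi(t)}$ and $e^{-i\Sigma t}\ket{\chi(t)}$ are $O(\zeta)$, because their norms are nonincreasing.

\section{Magnetization after the first jump}\label{app:after}

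In this appendix, we prove Eq.~\eqref{eq:master}. By Eq.~\eqref{eq:nojump}, the first term of Eq.~\eqref{eq:firstjump} contributes $e^{-\GZ t}m_\infty(t)+O(\zeta)$ to $m(t)$. First jumps after $t_c$ have total probability at most $\nu(t_c)=O(\zeta^2)$. It remains to treat jumps at times $s\le t_c$.

Since $Ld^\dagger_\up=X_\dn$ and $Ld^\dagger_\dn=-X_\up$, Eqs.~\eqref{eq:doublon} and \eqref{eq:nojump} give
\begin{multline}
 \frac\gamma\lambda L\ket{\psi(s)}=e^{-i\Sigma s}\big[c_\dn(f)X_\up-c_\up(f)X_\dn\big]\ket{\chi(s)}\\
 +O(\zeta+e^{-\gamma s/2}).
\end{multline}
Let $D(s)=\sqrt{1-m_\infty(s)}$, so that $\norm{X_\dn\chi}\le D$. The state $\ket\chi$ has total spin $1/2$ and points up. Hence $X_\up\ket\chi$ has $S^z_{\rm tot}=0$ and satisfies $S^+_{\rm tot}X_\up\ket\chi=-X_\dn\ket\chi$. The expectation value of $\vec S_{\rm tot}^{\,2}$ in the vector $X_\up\ket\chi$ is therefore $\norm{X_\dn\chi}^2$. Its singlet component $\ket{\xi_s}$ thus obeys $X_\up\ket\chi=\ket{\xi_s}+O(D)$.

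Introduce the Hermitian operators
\begin{equation}
 \Xi_t=c_\dn(\tilde f^-_t)+c_\dn(\tilde f^-_t)^\dagger ,
\end{equation}
whose square is a number $O(1)$. By Eq.~\eqref{eq:sea}, we may replace $c_\dn(f)$ by $\Xi_0$ when it acts on $X_\up\ket\chi$, at a cost $O(\lambda^{1/2})$. We arrive at
\begin{multline}\label{eq:postjump}
 \frac\gamma\lambda L\ket{\psi(s)}=e^{-i\Sigma s}\,\Xi_0\ket{\xi_s}\\
 +O\big(e^{-\GZ s/2}D(s)+\zeta+e^{-\gamma s/2}\big).
\end{multline}

We now evolve the leading term. Put $\rho_\xi(t)=e^{\cL t}\dyad{\xi_s}$. The operators $\Xi_t$ commute with $L$ and $L^\dagger$. Consequently, the $r$ derivative of $e^{\cL(t-r)}[\Xi_r\rho_\xi(r)\Xi_r]$ involves only $[H_T,\Xi_r]$, as in Eq.~\eqref{eq:cook}. The semigroup contracts the trace norm, and in that norm
\begin{equation}
 e^{\cL t}\big[\Xi_0\dyad{\xi_s}\Xi_0\big]=\Xi_t\,\rho_\xi(t)\,\Xi_t+O(\lambda^{2/3})
\end{equation}
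for all $t$. The first term on the right carries no magnetization. Indeed, $\Xi_t$ commutes with $\sigma^z_d$, its square is a number, and $\rho_\xi(t)$ is rotationally invariant.

The error in Eq.~\eqref{eq:postjump} changes the corresponding density matrix by $O(e^{-\GZ s}D+\zeta+e^{-\gamma s/2})$ in trace norm. In Eq.~\eqref{eq:firstjump} it is multiplied by $\lambda^2/\gamma=O(\GZ)$ and integrated over $s\le\min\{t,t_c\}$. This produces the integral in Eq.~\eqref{eq:master} and a remainder $O(\zeta\ln(1/\lambda))$. The latter is $O(\lambda^{1/5})=O(g^{1/10})$, as claimed.

\section{Adding one energy shell}\label{app:step}

In this appendix, we prove property (i) at step $n+1$ and the recursion \eqref{eq:flow}. We use units $\Lambda_n=1$, so that $R\le2$. Primes denote quantities at step $n+1$. The shell is $\mathcal S=\{q<|\omega|<1\}$, its kinetic energy is $H_{\mathcal S}$, and
\begin{equation}
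 H_{n+1}-E_n=K+H_{\mathcal S}+W .
\end{equation}
Let $P_\Omega$ project on the old doublet with the shell unexcited, and let $\cR=(1-P_\Omega)(K+H_{\mathcal S})^{-1}$. Then $\cR\le G$ and $\cR Q\le R$. In particular, $\hat W=\cR^{1/2}W\cR^{1/2}$ has norm at most $\beta$.

\subsection{Gap and the bound on $b$}

On the range of $1-P_\Omega$ we have $K+H_{\mathcal S}+W\ge(1-\beta)q$. On the two-dimensional range of $P_\Omega$, the expectation value of this operator vanishes. By the min-max principle, it has exactly two eigenvalues below $(1-\beta)q$, and neither is positive. The projector $P_\Omega$ is injective on the span of their eigenvectors and commutes with spin and charge. The eigenvectors therefore form a doublet with the original charge and a common eigenvalue $e\le0$. The gap is at least $q/2$, which proves (i).

The gap gives $R'\le3(K'+q)^{-1}$. Since $(K+H_{\mathcal S}+q)^{-1}\le G$ and $e\le0$, Eq.~\eqref{eq:Gbound} implies $K'+q\ge(1-\beta)(K+H_{\mathcal S}+q)$. Thus $R'\le6G$, and
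\begin{equation}
 b'\le6\sqrt q\,\big(2\sqrt{\kappa/q}+b\big).
\end{equation}
This is Eq.~\eqref{eq:bflow}.

\subsection{Expansion of the amplitudes}

Projecting the eigenvalue equation with $P_\Omega$ and $1-P_\Omega$ gives
\begin{equation}
\begin{aligned}
 \Psi'&=Z^{1/2}\big(\Psi-\cR^{1/2}y\big),\\
 y&=(1+\hat W-e\cR)^{-1}\cR^{1/2}W\Psi,
\end{aligned}
\end{equation}
with $e=-\Psi^\dagger W\cR^{1/2}y$ and $Z^{-1}=1+y^\dagger\cR y$. Because $e\le0$, the inverse has norm at most $2$. Equation~\eqref{eq:Wbound} then gives $y=O(j^{1/2})$ and $e=O(j)$, so that $e\cR=O(\beta^2)$. Moreover, $Z=1-\Psi^\dagger W\cR^2W\Psi+O(\beta^3)=1+O(j)$, since $W\Psi$ lies in the range of $Q$, where $\cR\le2$.

The matrices \eqref{eq:AB} are of the form $M_{ab}=\Psi^\dagger Y_a^\dagger RY_b\Psi$. The vectors $Y_b\Psi'$ lie in charge sectors that do not meet the range of $P_\Omega$. We therefore have the exact formula
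\begin{equation}
\begin{aligned}
 M'_{ab}&=Z\,x_a^\dagger(1+\hat W-e\cR)^{-1}x_b,\\
 x_b&=\cR^{1/2}Y_b\big(\Psi-\cR^{1/2}y\big).
\end{aligned}
\end{equation}
We expand the inverses in geometric series. By Eqs.~\eqref{eq:Wbound} and \eqref{eq:Gbound}, the leading term is $O(j)$, each further factor $W$ costs $\beta$, and each factor $e\cR$ costs $\beta^2$. The terms of order three and higher sum to $O(j\beta^3)=O(j^{17/8})$. The first-order terms vanish, because $W$ changes the number of shell excitations by one. The terms $(Z-1)M_{ab}$ and $e\Psi^\dagger Y_a^\dagger\cR^2Y_b\Psi$ are $O(j^2)$. We are left with
\begin{equation}\label{eq:six}
 M'_{ab}=M_{ab}+\sum\Psi^\dagger O_1\cR O_2\cR O_3\cR O_4\Psi+O(j^2).
\end{equation}
The sum runs over the six orderings $(O_1,\dots,O_4)$ of $Y_a^\dagger,Y_b,W,W$ in which $Y_a^\dagger$ stands to the left of $Y_b$.

The two outer factors $\cR$ act within the range of $Q$. We split the middle one as $\cR Q+\cR P$. The part with $\cR Q$ is a product of four factors of the type \eqref{eq:Wbound} and of contractions. It is thus $O(j^2)$, with no dependence on $q$.

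The part with $\cR P$ vanishes for the orderings $(Y_a^\dagger,Y_b,W,W)$ and $(W,W,Y_a^\dagger,Y_b)$. In these the middle state has an unexcited shell, and $\cR P_\Omega=0$. In the other four orderings, the middle state contains exactly one shell excitation. Their sum factorizes:
\begin{equation}\label{eq:low}
\begin{aligned}
 M'_{ab}&=M_{ab}+\cT_a^\dagger H_{\mathcal S}^{-1}\cT_b+O(j^2),\\
 \cT_b&=P\big(W\cR Y_b+Y_b\cR W\big)\Psi .
\end{aligned}
\end{equation}
This has the structure of Suhl's dispersion equation \cite{Suhl}, with the inelastic terms bounded.

\subsection{Flow of the couplings}

Take first $Y_b=Y_\sigma$. By charge conservation, only the part $Y^\dagger_\mu\phi_\mu$ of $W$ contributes to $\cT_b$, and it creates a hole at some $\omega<0$. Moving $c_\mu(\omega)$ to the left gives $-B_{\mu\sigma}$ from the first term of $\cT_b$. The second term gives $A_{\sigma\mu}$, with $R$ replaced by $Q(K+|\omega|)^{-1}$. This replacement changes the matrix by at most $2\kappa|\omega|$. Hence
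\begin{equation}
 \cT_b=\sum_\mu\int_{-1}^{-q}\!d\omega\,w\,c_\mu(\omega)\Psi\big[T_{\sigma\mu}+O(j|\omega|)\big].
\end{equation}
For $Y_b=Y^\dagger_\sigma$, the part $\phi^\dagger_\mu Y_\mu$ creates a particle, and the same steps give
\begin{equation}
 \cT_b=\sum_\mu\int_q^1\!d\omega\,w\,c^\dagger_\mu(\omega)\Psi\big[T_{\mu\sigma}+O(j\omega)\big].
\end{equation}
In the present units $1-\omega^2\le w^2\le1$, so $\int_q^1d\omega\,w^2/\omega=l+O(1)$. Using $T_{\sigma\mu}^\dagger=T_{\mu\sigma}$ and $T=O(j)$ in Eq.~\eqref{eq:low}, we find
\begin{subequations}
\begin{align}
 A'_{\sigma\sigma'}-A_{\sigma\sigma'}&=l\sum_\mu T_{\sigma\mu}T_{\mu\sigma'}+O(j^2),\\
 B'_{\sigma'\sigma}-B_{\sigma'\sigma}&=l\sum_\mu T_{\mu\sigma'}T_{\sigma\mu}+O(j^2).
\end{align}
\end{subequations}
With Eq.~\eqref{eq:couplings}, the two sums equal
\begin{equation}
 \Big(u^2+\frac{3j^2}{16}\Big)\delta_{\sigma\sigma'}-\Big(uj\pm\frac{j^2}4\Big)\vec\tau_{\sigma\sigma'}\!\cdot\vec S,
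\end{equation}
where the upper sign belongs to $A$ and the lower sign to $B$. Their difference is $-(j^2/2)\,\vec\tau_{\sigma\sigma'}\!\cdot\vec S$, which gives the recursions for $j$ and $u$. Adding them at $\sigma=\sigma'$ and summing over $\sigma$ gives $4u^2+3j^2/4$, which is the recursion for $\kappa$. This completes the proof of Eq.~\eqref{eq:flow}.

\end{document}
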